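\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CFT}{{\rm CFT}}

\title{Free Matrix CFT Holographies at One Loop:\\ Tadpoles and the Shift of the Bulk Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the one-loop vacuum and Casimir energies of the AdS$_5$ duals of free gauge theories with unitary, orthogonal and symplectic factors and non-chiral two-index and fundamental matter. The sum over the full single-trace spectrum equals the boundary free energy at a formal value $\nu$ of the ranks, plus the square of a tadpole. When bosons and fermions are unbalanced we evaluate this in closed form. The $SO(N)$ adjoint model has $\nu=8$, which explains the mismatched shifts found by Bae, Joung and Lal. For supersymmetric field content, $\nu$ is a common zero of the one-loop beta functions, and we find the necessary and sufficient condition for the tadpole to drop out. In particular, a free $SO(N)$ or $Sp(N)$ gauge theory with adjoint matter admits a background independent shift of the bulk coupling if and only if its field content is supersymmetric. The shift is then $1$, except for $\cN=4$, where it is $-1/8$.
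\end{abstract}

\section{Introduction}

A free CFT of matrix valued fields is expected to be dual, at large $N$, to a stringy higher spin theory in AdS with one field for each single-trace primary \cite{Sundborg}. No action is known for these bulk theories. Their one-loop free energy $F^{(1)}$, however, depends only on the spectrum, and so provides a test of the duality. For an adjoint model the boundary free energy is $\dim G$ times that of one copy of the field content. If $F^{(1)}$ is the same multiple $\kappa$ of that single copy on every background, it can be absorbed in the dictionary
\begin{equation}\label{dict}
\mathsf g^{-1}=\dim G-\kappa
\end{equation}
for the bulk coupling $\mathsf g$. Shifts of this kind were first found for vector models \cite{GK,GKT}. For $SU(N)$ adjoint models, the character integral representation of the zeta function (CIRZ) gives $\kappa=-1$ \cite{BJL1,BJL2}.

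Bae, Joung and Lal \cite{BJL} extended the computation to ten further models and met a puzzle. For the $SO(N)$ adjoint scalar, the Casimir energy gives $\kappa=28$, while the vacuum energy gives $\kappa=101/2$. Free Yang--Mills theory shows a similar mismatch. For $\cN=4$ super Yang--Mills the answer depended on how the sum was regulated. They left open where these numbers come from and whether such dualities survive beyond the planar limit.

More is known about the protected sector of superconformal theories, where order $N^0$ central charges follow from Kaluza--Klein sums or from the large $N$ index \cite{BT,ALS}. For AdS$_5\times\mathbb{RP}^5$, the supergravity modes give $\kappa=-1/8$ \cite{BKT}, as required by the O3-plane shift of the flux \cite{Witten,BNG}. Nakayama and Okazaki recently obtained the same value from a supersymmetric zeta function and treated many Sasaki--Einstein backgrounds \cite{NO}. These computations concern short multiplets, whereas the dual of a free theory contains a Hagedorn tower of long ones and need not be supersymmetric.

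In this paper we work with the full spectrum and with general quivers. The boundary free energy $F_\CFT(N)$ is a quadratic polynomial in the ranks, so it can be evaluated at any real ranks $\nu$. We show that $F^{(1)}$ is $F_\CFT(\nu)$ plus the square of a tadpole, and derive three consequences.
\begin{itemize}
\item If the matrix that counts bosonic minus fermionic degrees of freedom is invertible, both one-loop energies are given by the closed formulas \eqref{Egen} and \eqref{Ggen}. They contain all the non-supersymmetric totals of \cite{BJL} and isolate the term responsible for the mismatch.
\item For every non-chiral quiver with $\cN=1$ field content, we determine exactly when $F^{(1)}=F_\CFT(\nu)$ with background independent $\nu$. The criterion is \eqref{crit}, and $\nu$ is then a common zero of the one-loop beta functions.
\item Among $SO(N)$ and $Sp(N)$ gauge theories with adjoint matter, \eqref{dict} holds precisely for supersymmetric field content, with $\kappa$ given by \eqref{kappa}.
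\end{itemize}
The backgrounds we compare are global AdS$_5$ and thermal AdS$_5$ with arbitrary small angular potentials. We also correct the $Sp(N)$ spectrum used in \cite{BJL}.

\subsection*{Organization of Paper}

Sections \ref{sec:cas} and \ref{sec:vac} set up the Casimir and vacuum energies and reduce both to the small $\beta$ expansion of a partition function. Section \ref{sec:count} counts the bulk spectrum and brings it to the form of a completed square. Section \ref{sec:tests} derives the results listed above, and Section \ref{sec:sum} summarizes them. Three appendices contain the series expansions.

\section{Casimir Energy in Thermal AdS$_5$}\label{sec:cas}

We encode a spectrum in its graded character
\begin{equation}
Z(g)=\tr\,(-1)^F e^{-\beta H+i\alpha_1M_{12}+i\alpha_2M_{34}},
\end{equation}
where $g=(\beta,\alpha_1,\alpha_2)$ and $g^k=(k\beta,k\alpha_1,k\alpha_2)$. We set $\alpha_i=\beta\,\Omega_i$ and
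\begin{equation}
\sigma=\Omega_1^2+\Omega_2^2,\qquad \tau=\Omega_1^2\Omega_2^2,\qquad D=1+\sigma+\tau .
\end{equation}
Apart from one infinite sum, discussed below, the functions we need have convergent expansions
\begin{equation}\label{exp}
Z=c\log\beta+\sum_{d\ge-3}[Z]_d(\Omega)\,\beta^d
\end{equation}
for small $\beta$ and $\Omega$. Here $c$ is a constant, and the $[Z]_d$ are analytic functions of $\sigma$ and $\tau$.

The Casimir energy is the regularized half sum of the eigenvalues of $H-i\Omega_1M_{12}-i\Omega_2M_{34}$, with signs for fermions:
\begin{equation}
E[Z]=\tfrac12\,\zeta_Z(-1),\qquad \zeta_Z(z)=\frac1{\Gamma(z)}\int_0^\infty d\beta\,\beta^{z-1}Z .
\end{equation}
A matrix model can have Hagedorn singularities at real $\beta>0$. Following the idea of \cite{BCMY}, we avoid them by integrating along a ray in $|\arg\beta|<\pi/4$, where $Z$ decays exponentially for small real $\Omega$. Logarithms are continued inwards along the ray.

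Split the integral at a small radius. The outer part is entire in $z$, so the zero of $1/\Gamma(z)$ removes it at $z=-1$. In the inner part only the term linear in $\beta$ has a pole at $z=-1$. Therefore, for every ray,
\begin{equation}\label{E}
E[Z]=-\tfrac12\,[Z]_1(\Omega).
\end{equation}
The usual Casimir energy is the value at $\Omega=0$.

The infinite sum mentioned above has the form $\sum_k\frac{\varphi(k)}k Z(g^k)$, with $\varphi$ the Euler totient function. For large ${\rm Re}\,z$ its zeta function is $\zeta_Z(z)\,\zeta(z)/\zeta(z+1)$. The ratio of Riemann zeta functions is regular at $z=-1$. Hence the whole sum has zero Casimir energy whenever $[Z]_1=0$.

\section{Vacuum Energy in Global AdS$_5$}\label{sec:vac}

\subsection{The CIRZ Formula}

Let $\theta=\sinh^2\frac\beta2$ and $\partial_i=\partial/\partial\alpha_i$. In units of the logarithm of the AdS cutoff, the one-loop vacuum energy is \cite{BJL1,BJL}
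\begin{equation}\label{cirz}
\Gamma[Z]=-32\,[f_2]_5+4\,[f_1]_3-[f_0]_1 ,
\end{equation}
where $[f]_m$ is the coefficient of $\beta^m$ and, at $\alpha_i=0$,
\begin{equation}\label{fn}
\begin{aligned}
f_2&=\tfrac12\theta^2Z,\qquad
f_1=\theta\left[\tfrac13\theta-1-\theta\,(\partial_1^2+\partial_2^2)\right]Z,\\
f_0&=\left[1+\left(\theta-\tfrac13\theta^2\right)(\partial_1^2+\partial_2^2)-\tfrac13\theta^2\left(\partial_1^4-12\,\partial_1^2\partial_2^2+\partial_2^4\right)\right]Z .
\end{aligned}
\end{equation}
We use the prescription of \cite{BJL}: the coefficients are read off at $\beta=0$, and the sum over $k$ is treated term by term.

Only the degrees $d=1,-1,-3$ of \eqref{exp} contribute to \eqref{cirz}. We say that $Z$ is of \emph{singleton type} if $D[Z]_{-3}$ is constant and $D[Z]_{-1}$ is an affine function of $\sigma$. Appendix \ref{app:cirz} shows that $\Gamma[Z]$ is then a fixed linear functional of $[Z]_1$ alone. It also shows that, for such $Z$,
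\begin{equation}\label{eval}
[Z]_1=\frac{c_0+c_1\sigma+c_2\sigma^2+c_3\tau}{D}\quad\Longrightarrow\quad \Gamma[Z]=-(c_0+c_1+c_2+c_3).
\end{equation}
From now on $F$ stands for either $E$ or $\Gamma$. Since $[Z(g^2)]_1=2[Z(g)]_1$, we have
\begin{equation}\label{scale}
F[Z(g^2)]=2\,F[Z(g)] .
\end{equation}
This holds for any $Z$ if $F=E$, and for $Z$ of singleton type if $F=\Gamma$.

\subsection{Free Fields}

A \emph{field content} is a combination $x=n_0\chi_0-n_f\chi_{\frac12}+n_1\chi_1$ of the characters of a real scalar, a Majorana fermion and a Maxwell field. By Appendix \ref{app:sing}, $x-n_1$ is odd in $\beta$ at fixed $\Omega$, and
\begin{equation}\label{xexp}
x=n_1+\frac1D\left(\frac{2\,\delta[x]}{\beta^3}+\frac{a[x]+b[x]\,\sigma}{\beta}+q[x]\,\beta+\cO(\beta^3)\right).
\end{equation}
The coefficients are linear in the content:
\begin{equation}\label{dab}
\delta[x]=n_0-2n_f+2n_1,\qquad a[x]=\frac{n_f-4n_1}2,\qquad b[x]=\frac{n_0+n_f-10n_1}6 ,
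\end{equation}
and $q[x]$ is the polynomial in $\sigma,\tau$ given in \eqref{q}. Every field content is thus of singleton type. From \eqref{E} and \eqref{eval} one recovers the familiar values
\begin{equation}
E[x]\big|_{\Omega=0}=\frac{4n_0+17n_f+88n_1}{960},\qquad \Gamma[x]=\frac{2n_0+11n_f+124n_1}{180}.
\end{equation}
The second is four times the $a$ anomaly.

Note that $\delta=6(b-a)$ counts bosonic minus fermionic degrees of freedom. Note also that
\begin{equation}\label{b0}
-(a+b)=\tfrac{11}3n_1-\tfrac23n_f-\tfrac16n_0
\end{equation}
is the combination that appears in the one-loop gauge beta function.

\section{Computing Partition Functions of Free Quivers}\label{sec:count}

\subsection{Gauge Group and Matter}

Let $G$ be a product of groups $O(N_i)$, $Sp(N_i)$ and $U(N_i)$, where $N_i$ is always the size of the matrices. Passing to $SO$ or $SU$ singlets only adds operators with $\cO(N)$ fields, which are absent at large $N$. The label $i$ runs over the defining representations $R_i$, and $\bar\imath$ labels the conjugate one. A unitary factor therefore has two labels, and the other factors have $\bar\imath=i$. We put $C_{ij}=\delta_{i\bar\jmath}$, and $\epsilon_i=+1,-1,0$ for orthogonal, symplectic and unitary labels respectively.

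For $U\in G$, write $\rho_k^i=\tr_{R_i}U^k$. The joint character of all the fields is
\begin{equation}\label{L}
L(g,U)=\tfrac12\,\rho_1^TX(g)\,\rho_1+\tfrac12\,Y(g)\cdot\rho_2+W(g)\cdot\rho_1+S(g),
\end{equation}
where each entry is a field content:
\begin{itemize}
\item $X_{ij}=X_{ji}$, for $i\neq j$, describes the fields in $R_i\otimes R_j$.
\item $X_{ii}$ and $Y_i$ are the sum and the difference of the contents in the symmetric and antisymmetric squares of $R_i$.
\item $W_i$ describes the fields in $R_i$.
\item $S$ describes singlets. It may be negative, in order to remove traces.
\end{itemize}
We consider non-chiral theories, for which $CXC=X$, $CY=Y$ and $CW=W$. Rank vectors always obey $CN=N$. Setting $U=1$ gives the boundary free energy,
\begin{equation}\label{FCFT}
F_\CFT(N)=\tfrac12\,N^TF[X]\,N+\tfrac12\,N\cdot F[Y]+N\cdot F[W]+F[S].
\end{equation}

\subsection{Large $N$ Counting}

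Gauge singlets are counted by
\begin{equation}\label{haar}
\mathcal Z(g)=\int_G dU\,\exp\sum_{k\ge1}\frac1k\,L(g^k,U^k).
\end{equation}
The bulk one-particle partition function $Z$ is defined by $\log\mathcal Z(g)=\sum_kZ(g^k)/k$ at infinite ranks. It counts single traces and, if $W\ne0$, mesons. Such integrals are routinely evaluated as Gaussians \cite{AMMPV}; see \cite{LBR} for $SO(N)$ counting and \cite{FFX} for indices of orthogonal and symplectic quivers. We give the derivation in the form we need.

Each coefficient of the integrand, as a power series in $e^{-\beta/2}$, is a polynomial in the $\rho_k^i$. By the theorem of Diaconis and Shahshahani \cite{DS}, their joint moments tend, as $N_i\to\infty$, to those of Gaussian vectors $\rho_k$ that are independent for different $k$. The vector $\rho_k$ has covariance $kC$ and mean $m_k$, where $m_k=\epsilon$ for even $k$ and $m_k=0$ for odd $k$. Define
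\begin{equation}
u=C-X,\qquad s=\epsilon+Y .
\end{equation}
The $k$-th Gaussian integral is
\begin{equation}
\det\!\big(Cu(g^k)\big)^{-1/2}\,\exp\frac{j_k^T\,u(g^k)^{-1}j_k-m_k\cdot m_k}{2k},
\end{equation}
with $j_k=W(g^k)$ for odd $k$ and $j_k=W(g^k)+s(g^{k/2})$ for even $k$. Taking the logarithm and using $\sum_{l|k}\varphi(l)=k$, we find
\begin{equation}\label{Z}
Z=T+S-\tfrac14\,\epsilon\cdot\epsilon+\tfrac12A(g)+\tfrac12\,W(g^2)^Tu(g^2)^{-1}s(g)+\tfrac14\,s(g)^Tu(g^2)^{-1}s(g),
\end{equation}
where
\begin{equation}
T=-\frac12\sum_{k\ge1}\frac{\varphi(k)}k\log\det\!\big(Cu(g^k)\big),\qquad A=W^Tu^{-1}W .
\end{equation}
In worldsheet language $T$ is the torus, and the last three terms of \eqref{Z} are the annulus, the M\"obius strip and the Klein bottle. We write $F^{(1)}=F[Z]$.

\subsection{$SO(N)$ and $Sp(N)$ Adjoint Models}\label{sec:adj}

For content $x$ in the adjoint representation, $X=x$ and $Y=-\epsilon x$, so that $s=\epsilon\,(1-x)$. Both groups give
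\begin{equation}\label{Zadj}
Z=T+\frac{(1-x(g))^2}{4\,(1-x(g^2))}-\frac14 .
\end{equation}
This is the partition function called $\chi_{{\rm Dih}^-}$ in \cite{BJL}.

That the two spectra coincide is an instance of the duality $N\to-N$ \cite{Mkrtchyan}. An adjoint field of $Sp(N)$ obeys $\phi^t=-\mathsf J\phi\,\mathsf J^{-1}$, with $\mathsf J$ the symplectic form. Reversing a trace of $n$ fields therefore gives $(-1)^n$, exactly as for $SO(N)$. The function $\chi_{{\rm Dih}^+}$, assigned to $Sp(N)$ in \cite{BJL}, is instead \eqref{Z} with $\epsilon=1$, $X=Y=x$ and $S=-x$. It belongs to the symmetric traceless representation of $O(N)$.

\subsection{Completing the Square}

For any constant real rank vector $\nu$, define the \emph{tadpole}
\begin{equation}\label{J}
J=s(g)+W(g^2)-u(g^2)\,\nu .
\end{equation}
Expanding $J^Tu(g^2)^{-1}J$ shows that, up to an additive constant,
\begin{equation}
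\begin{aligned}
Z={}&\left[\tfrac14\,\nu^TX(g^2)\,\nu+\tfrac12\,\nu\cdot Y(g)+\tfrac12\,\nu\cdot W(g^2)+S(g)\right]\\
&+\tfrac14\,J^Tu(g^2)^{-1}J+T+\left[\tfrac12A(g)-\tfrac14A(g^2)\right].
\end{aligned}
\end{equation}
Constants have no free energy. By \eqref{scale}, the first bracket contributes exactly $F_\CFT(\nu)$. The last bracket does not contribute to $E$, and it does not contribute to $\Gamma$ if $A$ is of singleton type. With this proviso for $\Gamma$,
\begin{equation}\label{master}
\boxed{\;F^{(1)}=F_\CFT(\nu)+\tfrac14\,F\!\left[J^Tu(g^2)^{-1}J\right]+F[T]\;}
\end{equation}
for every $\nu$. The structure parallels the perfect square formed by the Klein bottle, annulus and M\"obius amplitudes of an open string \cite{AS}. As in that setting, we shall choose $\nu$ to cancel the most singular part of the tadpole.

\section{One-Loop Tests of Free Matrix CFT Holographies}\label{sec:tests}

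\subsection{Non-Supersymmetric Models}\label{sec:nonsusy}

Suppose that the matrix $\delta[X]$ is invertible. By \eqref{xexp},
\begin{equation}\label{uinv}
u(g^2)^{-1}=-4D\beta^3\,\delta[X]^{-1}+\cO(\beta^5).
\end{equation}

We first dispose of the torus and the annulus. The matrix $u$ is a constant plus a part that is odd in $\beta$ and has an inverse of order $\beta^3$. So $\log\det(Cu)$ consists of a multiple of $\log\beta$, an even function, and terms of order $\beta^3$. Hence $F[T]=0$. Next, both $D\beta^3W$ and $D\beta^3u$ have the form
\[
\text{constant}+(\text{affine function of }\sigma)\,\beta^2+\cO(\beta^3).
\]
The same is then true of $D\beta^3A$, so $A$ is of singleton type.

The leading term of the tadpole is $[J]_{-3}=\big(\delta[X]\nu+8\delta[Y]+\delta[W]\big)/(4D)$. It vanishes for
\begin{equation}\label{nu8}
\nu=-\delta[X]^{-1}\big(8\,\delta[Y]+\delta[W]\big).
\end{equation}
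What remains is
\begin{equation}
J=\frac{\mathbf a+\mathbf b\,\sigma}{2D\beta}+\cO(1),\qquad \mathbf a=a[X\nu+2Y+W],\quad \mathbf b=b[X\nu+2Y+W].
\end{equation}
Together with \eqref{uinv}, this gives
\begin{equation}
\tfrac14J^Tu(g^2)^{-1}J=-\frac{\beta}{4D}\,(\mathbf a+\mathbf b\sigma)^T\delta[X]^{-1}(\mathbf a+\mathbf b\sigma)+\cO(\beta^2).
\end{equation}
Inserting this in \eqref{master} and using \eqref{E} and \eqref{eval}, we obtain
\begin{align}
E^{(1)}&=E_\CFT(\nu)+\frac1{8D}\,(\mathbf a+\mathbf b\sigma)^T\,\delta[X]^{-1}(\mathbf a+\mathbf b\sigma),\label{Egen}\\
\Gamma^{(1)}&=\Gamma_\CFT(\nu)+\frac14\,(\mathbf a+\mathbf b)^T\,\delta[X]^{-1}(\mathbf a+\mathbf b).\label{Ggen}
\end{align}

The symmetric and antisymmetric squares have Dynkin index $N\pm2$ relative to the defining representation. So $(X\nu+2Y+W)_i$ is the content charged under node $i$, weighted by its index. By \eqref{b0}, the vector $-(\mathbf a+\mathbf b)$ lists the one-loop beta function coefficients at ranks $\nu$, up to the normalization of each coupling. The extra term in the vacuum energy is therefore a quadratic form in the beta functions.

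\subsubsection*{Adjoint Models}

For $SO(N)$ or $Sp(N)$ with $\delta=\delta[x]\neq0$, equation \eqref{nu8} gives $\nu=8\epsilon$. Then $X\nu+2Y=6\epsilon x$, and $\nu(\nu-\epsilon)/2=28$ is the dimension of $SO(8)$. Thus
\begin{equation}\label{adjres}
E^{(1)}=28\,E[x]+\frac{9\,(a+b\sigma)^2}{2\,\delta\,D},\qquad
\Gamma^{(1)}=28\,\Gamma[x]+\frac{9\,(a+b)^2}{\delta}.
\end{equation}
The scalar has $(\delta,a,b)=(1,0,\frac16)$, and Yang--Mills theory has $(\delta,a,b)=(2,-2,-\frac53)$. At $\Omega=0$ we get
\begin{equation}
\begin{aligned}
\text{scalar:}&\quad E^{(1)}=\tfrac{28}{240},&\Gamma^{(1)}&=\tfrac{28}{90}+\tfrac14=\tfrac{101}{180},\\
\text{Yang--Mills:}&\quad E^{(1)}=28\cdot\tfrac{11}{120}+9=\tfrac{1388}{120},\quad&\Gamma^{(1)}&=28\cdot\tfrac{31}{45}+\tfrac{121}2=\tfrac{7181}{90}.
\end{aligned}
\end{equation}
These are the $SO(N)$ values of \cite{BJL}. The mismatch between $28$ and $101/2$ comes entirely from the uncancelled tadpole.

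The symmetric traceless model has $\nu=-8$ and the same tadpole term, while $S=-x$ replaces $28$ by $27$. This gives the four non-supersymmetric values listed under $Sp(N)$ in \cite{BJL}, and explains why they differ from the $SO(N)$ ones by one singleton. For the bi-fundamental and bi-vector models, $Y=W=S=0$. Then $\nu=\mathbf a=\mathbf b=0$, and both energies vanish.

\subsection{Supersymmetric Models}\label{sec:susy}

Now let the fields form $\cN=1$ multiplets, with one vector multiplet in the adjoint of each factor of $G$. The vector, chiral and $\cN=4$ multiplets have characters
\begin{equation}
\chi_V=\chi_1-\chi_{\frac12},\qquad \chi_\Phi=2\chi_0-\chi_{\frac12},\qquad \chi_4=\chi_V+3\chi_\Phi ,
\end{equation}
and we abbreviate their free energies as $F_V$, $F_\Phi$ and $F_4$. Both $\chi_\Phi$ and $u_4=1-\chi_4$ are odd in $\beta$, with
\begin{equation}\label{lead}
\chi_\Phi=\frac{1+\sigma}{2D\beta}+\cO(\beta),\qquad u_4=\frac{3+2\sigma-\sigma^2+4\tau}{8D}\,\beta+\cO(\beta^3).
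\end{equation}

The chiral multiplets are specified by integer multiplicities $\mathsf n_{ij}$, $y_i$ and $w_i$, through
\[
X=C\chi_V+\mathsf n\chi_\Phi,\qquad Y=-\epsilon\chi_V+y\chi_\Phi,\qquad W=w\chi_\Phi .
\]
The singlet content $S$ is arbitrary. In terms of
\begin{equation}
M=C\mathsf n-3,\qquad t=y+3\epsilon ,
\end{equation}
we have
\begin{equation}\label{us}
u=C\,(u_4-\chi_\Phi M),\qquad s=\epsilon\,u_4+t\,\chi_\Phi .
\end{equation}
The matrix $M$ is symmetric and commutes with $C$. The one-loop beta function of node $i$ is a nonzero multiple of $(MN+2t+w)_i$. We call the real solutions of
\begin{equation}\label{conf}
MN+2t+w=0
\end{equation}
\emph{conformal ranks}.

Each eigenvalue $u_4-\mu\chi_\Phi$ of $Cu$ is odd in $\beta$, and by \eqref{lead} its leading coefficient is nonzero at $\Omega=0$. So $\log\det(Cu)$ is a multiple of $\log\beta$ plus an even function, and again $F[T]=0$. All vectors in the remaining terms are $C$-invariant, and we restrict to that subspace. Let $P$ be the orthogonal projector onto the kernel of $M$ there. By \eqref{lead},
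\begin{equation}\label{orders}
u^{-1}=\cO(\beta^{-1})\ \text{ on }\ker M,\qquad u^{-1}=\cO(\beta)\ \text{ on }(\ker M)^\perp .
\end{equation}

Conformal ranks exist if and only if $P(2t+w)=0$. Suppose that they do, and let $\nu$ be the unique solution of
\begin{equation}\label{nususy}
M\nu+2t+w=0,\qquad P\nu=\tfrac12P\epsilon .
\end{equation}
The tadpole \eqref{J} becomes
\begin{equation}\label{Jsusy}
J=\epsilon\,u_4(g)-\nu\,u_4(g^2)+t\,\big(\chi_\Phi(g)-2\chi_\Phi(g^2)\big).
\end{equation}
The pole in $\beta$ has cancelled, so $J=\cO(\beta)$. Moreover,
\begin{equation}\label{PJ}
PJ=-3\,[\chi_\Phi]_1\,\beta\,Pt+\cO(\beta^3).
\end{equation}
On the boundary side, the other conformal ranks are $\nu+v$ with $v\in\ker M$. Using $X=\chi_4+\chi_\Phi M$, $Y=-\epsilon\chi_4+t\chi_\Phi$ and $Pw=-2Pt$ in \eqref{FCFT}, we find
\begin{equation}\label{family}
F_\CFT(\nu+v)=F_\CFT(\nu)+\tfrac12|v|^2F_4-\tfrac32\,(v\cdot t)\,F_\Phi .
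\end{equation}
There are now three cases.

\subsubsection*{Cancelled Tadpole}

Assume that
\begin{equation}\label{crit}
Pt=Pw=0 .
\end{equation}
This is automatic if $M$ is invertible. By \eqref{orders} and \eqref{PJ}, $J^Tu(g^2)^{-1}J=\cO(\beta^3)$, so this term has no free energy. Since $w$ is orthogonal to $\ker M$, we also have $A=-\chi_\Phi\,w^TM^{-1}w+\cO(\beta)$, which is of singleton type. Hence \eqref{master} gives
\begin{equation}\label{susyres}
\boxed{\;F^{(1)}=F_\CFT(\nu)\;}
\end{equation}
both for the vacuum energy and for the Casimir energy at every $\Omega$. For all conformal ranks $N$, equation \eqref{family} then reads
\begin{equation}\label{match}
F_\CFT(N)=\tfrac12\,|N-\nu|^2\,F_4+F^{(1)} .
\end{equation}
The boundary free energy is thus exactly the bulk one-loop term plus a term of classical form. The coupling $\mathsf g^{-1}=\frac12|N-\nu|^2$ is the same on all the backgrounds.

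\subsubsection*{Uncancelled Tadpole with Conformal Ranks}

Assume that $P(2t+w)=0$ but $Pt\ne0$. Only the part \eqref{PJ} of the tadpole contributes at order $\beta$. With $[\chi_\Phi]_1=-2E_\Phi$ and $[u_4(g^2)]_1=4E_4$, we obtain
\begin{equation}\label{D7}
E^{(1)}=E_\CFT(\nu)-\frac98\,|Pt|^2\,\frac{E_\Phi^2}{E_4}.
\end{equation}
This is precisely the stationary value of \eqref{family} with respect to $v$, but the stationary point now depends on $\Omega$. At $\Omega_2=0$, equations \eqref{lead} and \eqref{q} give
\[
E_4=\frac{3-\Omega_1^2}{16},\qquad E_\Phi=\frac{5-3\Omega_1^2}{192}.
\]
So $E^{(1)}$ has a simple pole at $\Omega_1^2=3$.

\subsubsection*{No Conformal Ranks}

If $P(2t+w)\neq0$, Appendix \ref{app:pole} shows that $E^{(1)}$ has a double pole at the same point.

\medskip
The function $E^{(1)}$ is rational in $\Omega$, and by \eqref{xexp} no combination of free field Casimir energies has a pole at $(\Omega_1,\Omega_2)=(\sqrt3,0)$. In the last two cases, therefore, $E^{(1)}$ cannot agree with any such combination in a neighbourhood of $\Omega=0$. We conclude that \emph{$F^{(1)}=F_\CFT(\nu)$ holds for some background independent ranks $\nu$ if and only if \eqref{crit} is satisfied.}

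\subsection{$SO(N)$ and $Sp(N)$ Adjoint Gauge Theories}

We can now answer the question raised in \cite{BJL} for every gauge theory with adjoint matter, that is, for $n_1=1$ and arbitrary $n_0,n_f$.

Suppose first that $\delta\ne0$. By \eqref{adjres}, a relation $E^{(1)}=\kappa E[x]$ with constant $\kappa$ requires $(a+b\sigma)^2$ to be a constant multiple of $q[x]$. The former does not depend on $\tau$. By \eqref{q}, the latter contains $\tau$ with the nonzero coefficient $-(n_0+13n_f+122n_1)/360$. The multiple must therefore vanish, so $a=b=0$. This contradicts $\delta=6(b-a)\ne0$. The same argument applies to any nonempty content with $\delta\neq0$, including the scalar model.

If $\delta=0$, then $n_0=2(n_f-1)$, and the fields form one vector multiplet and $n_f-1$ chiral multiplets. Here $M=n_f-4$, $t=-\epsilon M$ and $w=0$, so \eqref{crit} always holds. Equation \eqref{nususy} gives $\nu=2\epsilon$ for $n_f\neq4$ and $\nu=\epsilon/2$ for $n_f=4$. Since $\kappa=\nu(\nu-\epsilon)/2$,
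\begin{equation}\label{kappa}
\begin{aligned}
n_f\ne4:&\qquad \kappa=1,&\mathsf g^{-1}&=\tfrac12(N-2\epsilon)(N+\epsilon),\\
n_f=4:&\qquad \kappa=-\tfrac18,\qquad&\mathsf g^{-1}&=\tfrac12\left(N-\tfrac\epsilon2\right)^2 .
\end{aligned}
\end{equation}
Hence \emph{a background independent shift exists if and only if the field content is supersymmetric.} The first line is an infinite family with an integer shift, and includes pure $\cN=1$ and $\cN=2$ super Yang--Mills.

The second line shows that the full tensionless spectrum of $\cN=4$ super Yang--Mills reproduces the supergravity value of \cite{BKT,NO}. For $SO(N)$, the value $-1/8$ was noticed in \cite{BJL} but set aside in favour of $0$. It can be checked against the results of that paper for traces of fixed length $n$, which contribute $nF_4$ for even $n$ and nothing for odd $n$. Weighting them by $r^n$ gives
\begin{equation}
\sum_{n\ {\rm even}}n\,r^n=\frac12\,\frac r{(1-r)^2}-\frac12\,\frac r{(1+r)^2}.
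\end{equation}
The first term is half of the $U(N)$ sum, which must be assigned the value zero to obtain $\kappa=-1$ for $SU(N)$. The second term is regular at $r=1$ and equals $-1/8$ there.

\subsection{Further Examples}

\paragraph{Supersymmetric QCD.} For $SU(N)$ with $N_f$ flavours, $M=-3$, $t=0$, $w=N_f$ and $S=-\chi_V$. So $\nu=N_f/3$, and
\begin{equation}
F^{(1)}=\Big(\frac{N_f^2}9-1\Big)F_V+\frac{2N_f^2}3\,F_\Phi .
\end{equation}
The glueballs and mesons of the $N=\infty$ theory together have the free energy of the theory with $N_f/3$ colours.

\paragraph{Orthosymplectic necklaces.} Take the $\cN=2$ circular quiver with $2K$ nodes, alternately orthogonal and symplectic, joined by half-hypermultiplets. Then $t=2\epsilon$, $w=0$ and $M\epsilon=-4\epsilon$. The kernel of $M$ is spanned by $(1,\dots,1)$, which is orthogonal to $\epsilon$. So \eqref{crit} holds and $\nu=\epsilon$. At these ranks the vector multiplets drop out and each link counts as minus one chiral multiplet. Thus $F^{(1)}=-2KF_\Phi$, and \eqref{match} predicts
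\begin{equation}
F_\CFT=KN^2F_4-2KF_\Phi\qquad\text{for}\quad G=[SO(N+1)\times Sp(N-1)]^K .
\end{equation}
This agrees with the direct count of $KN^2$ $\cN=2$ vector multiplets and $K(N^2-1)$ hypermultiplets.

\paragraph{A model with D7-branes.} The $\cN=2$ $Sp(N)$ theory with one antisymmetric and four fundamental hypermultiplets has $M=0$, $t=-4$ and $w=8$. It is conformal but violates \eqref{crit}, and its Casimir energy is given by \eqref{D7}. The reason is visible in \eqref{family}: the order $N$ term of its free energy is not proportional to $F_4$, so no shift of the flux can absorb it.

\section{Summary and Concluding Remarks}\label{sec:sum}

We have reduced the bulk one-loop free energy of a free quiver to the boundary free energy at formal ranks and a tadpole term, equation \eqref{master}. Table \ref{tab} collects the main examples.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.55}
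\begin{tabular}{|l|c|c|c|}
\hline
Boundary CFT & $\nu$ & Casimir energy ($\Omega=0$) & Vacuum energy\\
\hline\hline
Adjoint, $\delta\ne0$ & $\pm8$ & $28E[x]+\frac{9(n_f-4n_1)^2}{8\delta}$ & $28\Gamma[x]+\frac{(22n_1-4n_f-n_0)^2}{4\delta}$\\
\hline
Adjoint SYM, $n_f\neq4$ & $\pm2$ & $E[x]$ & $\Gamma[x]$\\
\hline
$\cN=4$ SYM & $\pm\frac12$ & $-\frac3{128}$ & $-\frac18$\\
\hline\hline
$SU(N)$ SQCD & $\frac{N_f}3$ & $\frac{17N_f^2-63}{576}$ & $\frac{5N_f^2-27}{36}$\\
\hline
$[SO\times Sp]^K$ necklace & $\pm1$ & $-\frac{5K}{96}$ & $-\frac K6$\\
\hline
\end{tabular}
\caption{One-loop free energies of the bulk duals. Upper and lower signs refer to orthogonal and symplectic groups. The first three rows hold for both $SO(N)$ and $Sp(N)$.}
\label{tab}
\end{table}

The values $\nu=8,\,2,\,\frac12$ have a simple origin. For an adjoint model, $\nu$ is the limit of $\epsilon\,u(g)/u(g^2)$ as $\beta\to0$, and $u$ behaves as $\beta^{-3}$, $\beta^{-1}$ or $\beta$. In the first case there are two singular terms, and one rank can cancel only one of them. In the second case there is a single singular term, and it cancels when the beta function vanishes.

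Whenever a supersymmetric model has conformal ranks, $E^{(1)}$ is the stationary value of $E_\CFT$ over them. This is the value of a Legendre transform in the flux at zero chemical potential. It would be interesting to relate this to the grand canonical description of type IIB holography proposed in \cite{vM}.

We close with the limits of the analysis. The negative statements refer to zeta function regularization, applied in the same way to bulk and boundary. The Casimir energy is independent of the integration ray and of whether the sum over $k$ is done first. For the vacuum energy we have used the prescription of \cite{BJL}, and we make no claim about summing over $k$ first; that choice concerns only the torus term $T$. As in earlier tests, the classical bulk action is inferred from the dictionary and not computed. Chiral theories, and non-supersymmetric models with singular $\delta[X]$, are not covered.

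\appendix

\section{Expansion of the Singleton Characters}\label{app:sing}

With $\Pi=(\cosh\beta-\cos\alpha_1)(\cosh\beta-\cos\alpha_2)$, the characters are \cite{BJL2}
\begin{equation}\label{chars}
\chi_0=\frac{\sinh\beta}{2\,\Pi},\quad
\chi_{\frac12}=\frac{2\sinh\frac\beta2\cos\frac{\alpha_1}2\cos\frac{\alpha_2}2}{\Pi},\quad
\chi_1=1+\frac{\sinh\beta\,(\cos\alpha_1+\cos\alpha_2-\cosh\beta)}{\Pi}.
\end{equation}
At fixed $\Omega$, $\Pi$ is even in $\beta$ and the three numerators are odd. To the order needed,
\begin{align*}
\frac1\Pi&=\frac4{D\beta^4}\Big[1+\frac{\sigma-2}{12}\beta^2+\frac{11-13\sigma+3\sigma^2-\tau}{720}\beta^4+\dots\Big],\\
\sinh\beta&=\beta\Big[1+\frac{\beta^2}6+\frac{\beta^4}{120}+\dots\Big],\\
2\sinh\tfrac\beta2\cos\tfrac{\alpha_1}2\cos\tfrac{\alpha_2}2&=\beta\Big[1+\frac{1-3\sigma}{24}\beta^2+\frac{1-10\sigma+5\sigma^2+20\tau}{1920}\beta^4+\dots\Big],\\
\sinh\beta\,(\cos\alpha_1+\cos\alpha_2-\cosh\beta)&=\beta\Big[1-\frac{2+3\sigma}6\beta^2-\frac{14+10\sigma-5\sigma^2+10\tau}{120}\beta^4+\dots\Big].
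\end{align*}
Multiplying gives \eqref{xexp} and \eqref{dab}, with
\begin{equation}\label{q}
q[x]=-n_0\frac{3+3\sigma-3\sigma^2+\tau}{360}-n_f\frac{51+6\sigma-21\sigma^2+52\tau}{1440}-n_1\frac{33+33\sigma-3\sigma^2+61\tau}{180}.
\end{equation}
The contents $(n_0,n_f,n_1)=(2,1,0)$ and $(6,4,1)$ give \eqref{lead}.

\section{The CIRZ Formula Degree by Degree}\label{app:cirz}

Consider a single term $Z=\beta^dh(\Omega)$, with
\[
h=h_0+h_2(\Omega_1^2+\Omega_2^2)+h_4(\Omega_1^4+\Omega_2^4)+h_{22}\,\Omega_1^2\Omega_2^2+\dots
\]
At $\alpha_i=0$ we have $Z=h_0\beta^d$ and
\[
(\partial_1^2+\partial_2^2)Z=4h_2\beta^{d-2},\qquad
(\partial_1^4-12\partial_1^2\partial_2^2+\partial_2^4)Z=48(h_4-h_{22})\beta^{d-4}.
\]
We insert these in \eqref{fn}, together with
\[
\theta=\frac{\beta^2}4+\frac{\beta^4}{48}+\frac{\beta^6}{1440}+\dots,\qquad
\theta^2=\frac{\beta^4}{16}+\frac{\beta^6}{96}+\frac{\beta^8}{1280}+\dots
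\]
Even $d$ produces only even powers of $\beta$, and $c\log\beta$ produces only even powers times $\log\beta$. For $d\ge3$ the powers are too high to enter \eqref{cirz}. The remaining degrees give
\begin{equation}
\begin{aligned}
d=1:&\qquad\Gamma=-(3h_0+2h_2+h_{22}-h_4),\\
d=-1:&\qquad\Gamma=-\tfrac16\,(h_0+h_2+h_{22}-h_4),\\
d=-3:&\qquad\Gamma=-\tfrac1{720}(h_0+h_2)-\tfrac1{80}(h_{22}-h_4).
\end{aligned}
\end{equation}
For $h=(c_0+c_1\sigma+c_2\sigma^2+c_3\tau)/D$ one finds
\[
h_0=c_0,\qquad h_0+h_2=c_1,\qquad h_{22}-h_4=c_2+c_3-c_1 .
\]
The $d=-1$ term therefore vanishes if $c_2=c_3=0$, and the $d=-3$ term vanishes if in addition $c_1=0$. The $d=1$ term equals $-(c_0+c_1+c_2+c_3)$. This proves the statements about functions of singleton type, including \eqref{eval}.

\section{Models without Conformal Ranks}\label{app:pole}

Set $\Omega_2=0$ and $\eta=3-\Omega_1^2$, and write $\mathsf s=\sinh\frac\beta2$, $\mathsf c=\cosh\frac\beta2$, $\mathsf k=\cos\frac{\alpha_1}2$. Then $\Pi=4\mathsf s^2(\mathsf c^2-\mathsf k^2)$, and \eqref{chars} gives
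\begin{equation}
\chi_\Phi=\frac1{2\mathsf s(\mathsf c+\mathsf k)},\qquad u_4=2\,\xi\,\chi_\Phi,\qquad \xi=\mathsf c^2+\mathsf c\mathsf k-2 .
\end{equation}
From $\mathsf c\mathsf k={\rm Re}\cosh\frac{(1+i\Omega_1)\beta}2$ we obtain
\begin{equation}
\xi=\frac\eta8\,\beta^2+\frac{\eta^2}{384}\,\beta^4+\Big(\frac1{480}+\cO(\eta)\Big)\beta^6+\dots
\end{equation}
Inverting the series in $\beta$ and replacing $g$ by $g^2$,
\begin{equation}\label{xiinv}
\frac1{\xi(g^2)}=\frac2{\eta\,\beta^2}-\frac16-\Big(\frac8{15\,\eta^2}+\cO(\eta^{-1})\Big)\beta^2+\dots
\end{equation}

We now use \eqref{master} with $\nu=0$ and decompose the tadpole term into eigenspaces of $M$. The Laurent coefficients of $\chi_\Phi$ and $u_4$ are regular at $\eta=0$, and $[\chi_\Phi]_{-1}=\frac12$. So the nonzero eigenvalues give contributions that are regular at $\eta=0$. The kernel gives
\begin{equation}
\frac{|PJ|^2}{8\,\chi_\Phi(g^2)\,\xi(g^2)},\qquad\text{where}\quad PJ=\frac{P(2t+w)}{4\beta}+\cO(\beta),\quad \frac1{\chi_\Phi(g^2)}=4\beta+\cO(\beta^3).
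\end{equation}
In the coefficient of $\beta^1$, a double pole in $\eta$ can arise only from the third term of \eqref{xiinv}. Applying \eqref{E},
\begin{equation}
E^{(1)}=\frac{|P(2t+w)|^2}{120\,\eta^2}+\cO(\eta^{-1}),
\end{equation}
which is the pole used in Section \ref{sec:susy}.

\begin{thebibliography}{99}

\bibitem{Sundborg} B.~Sundborg, \emph{The Hagedorn transition, deconfinement and $\cN=4$ SYM theory}, Nucl. Phys. B573 (2000) 349, hep-th/9908001.

\bibitem{GK} S.~Giombi and I.~R.~Klebanov, \emph{One loop tests of higher spin AdS/CFT}, JHEP 12 (2013) 068, arXiv:1308.2337.

\bibitem{GKT} S.~Giombi, I.~R.~Klebanov and A.~A.~Tseytlin, \emph{Partition functions and Casimir energies in higher spin AdS$_{d+1}$/CFT$_d$}, Phys. Rev. D90 (2014) 024048, arXiv:1402.5396.

\bibitem{BJL1} J.-B.~Bae, E.~Joung and S.~Lal, \emph{One-loop test of free $SU(N)$ adjoint model holography}, JHEP 04 (2016) 061, arXiv:1603.05387.

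\bibitem{BJL2} J.-B.~Bae, E.~Joung and S.~Lal, \emph{One-loop free energy of tensionless type IIB string in AdS$_5\times S^5$}, arXiv:1701.01507.

\bibitem{BJL} J.-B.~Bae, E.~Joung and S.~Lal, \emph{Exploring free matrix CFT holographies at one-loop}, arXiv:1708.04644.

\bibitem{BT} M.~Beccaria and A.~A.~Tseytlin, \emph{Higher spins in AdS$_5$ at one loop: vacuum energy, boundary conformal anomalies and AdS/CFT}, JHEP 11 (2014) 114, arXiv:1410.3273.

\bibitem{ALS} A.~Arabi Ardehali, J.~T.~Liu and P.~Szepietowski, \emph{Central charges from the $\cN=1$ superconformal index}, arXiv:1411.5028.

\bibitem{BKT} M.~Beccaria, G.~P.~Korchemsky and A.~A.~Tseytlin, \emph{Exact strong coupling results in $\cN=2$ $Sp(2N)$ superconformal gauge theory from localization}, arXiv:2210.13871.

\bibitem{Witten} E.~Witten, \emph{Baryons and branes in anti de Sitter space}, JHEP 07 (1998) 006, hep-th/9805112.

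\bibitem{BNG} M.~Blau, K.~S.~Narain and E.~Gava, \emph{On subleading contributions to the AdS/CFT trace anomaly}, JHEP 09 (1999) 018, hep-th/9904179.

\bibitem{NO} Y.~Nakayama and T.~Okazaki, \emph{Holographic spectral functions for Sasaki-Einstein 5-manifolds}, arXiv:2603.17452.

\bibitem{BCMY} G.~Ba\c{s}ar, A.~Cherman, D.~A.~McGady and M.~Yamazaki, \emph{Casimir energy of confining large $N$ gauge theories}, arXiv:1408.3120.

\bibitem{AMMPV} O.~Aharony, J.~Marsano, S.~Minwalla, K.~Papadodimas and M.~Van Raamsdonk, \emph{The Hagedorn/deconfinement phase transition in weakly coupled large $N$ gauge theories}, Adv. Theor. Math. Phys. 8 (2004) 603, hep-th/0310285.

\bibitem{LBR} C.~Lewis-Brown and S.~Ramgoolam, \emph{BPS operators in $\cN=4$ $SO(N)$ super Yang-Mills theory: plethysms, dominoes and words}, arXiv:1804.11090.

\bibitem{FFX} Y.~Fang, J.~Feng and D.~Xie, \emph{Seiberg dualities for quiver gauge theories}, arXiv:2608.27803.

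\bibitem{DS} P.~Diaconis and M.~Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994) 49.

\bibitem{Mkrtchyan} R.~L.~Mkrtchyan, \emph{The equivalence of $Sp(2N)$ and $SO(-2N)$ gauge theories}, Phys. Lett. B105 (1981) 174.

\bibitem{AS} C.~Angelantonj and A.~Sagnotti, \emph{Open strings}, Phys. Rept. 371 (2002) 1, hep-th/0204089.

\bibitem{vM} J.~van Muiden, \emph{Holographic ensembles in type IIB}, arXiv:2608.27956.

\end{thebibliography}
\end{document}
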